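\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Vect}{\mathbf{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Md}{\text{-}\mathbf{Mod}}
\newcommand{\Mdd}{\mathbf{Mod}\text{-}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\tw}[1]{{}^{[#1]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
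\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A short proof of the generalized comparison theorem]{A short proof of the generalized comparison theorem for strict polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Djament and Touz\'e which expresses the homology of strict polynomial functors over an $\Fp$-linear additive category in terms of generic $\Tor$. Its core is one computation with the Yoneda lemma and a pigeonhole argument modulo $q^N-1$. The strong comparison theorem of Franjou, Friedlander, Scorichenko and Suslin is not used: we recover it, as well as its analogue over infinite perfect fields. We also lower the number of Frobenius twists in the statement from $s^2$ to $2s-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and let $\Pp_k$ be the category of strict polynomial functors of Friedlander and Suslin \cite{FS}. Homological algebra is much more tractable in $\Pp_k$ than in categories of ordinary functors, and comparison theorems carry computations from the first setting to the second. The model is the strong comparison theorem \cite[Thm 3.10]{FFSS}. It says that over a big enough finite field, ordinary $\Ext$ between strict polynomial functors agree with \emph{generic} $\Ext$, that is, with $\Ext$ computed in $\Pp_k$ after many Frobenius twists. Djament and Touz\'e \cite{DT} extended it to functors on any $\Fp$-linear additive category. The purpose of this article is to give a short proof of their theorem.

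To state it, we fix a finite subfield $\Fq\subset k$. For $i\in\ZZ$, we write $\tw{i}v$ for the twist of a $k$-vector space $v$ by the $i$-th power of the Frobenius $\lambda\mapsto\lambda^q$, and we put $G^{[n]}(v)=G(\tw{n}v)$. We assume that:
\begin{itemize}
\item $\A$ is an essentially small additive $\Fq$-linear category,
\item $\pi:\A^\op\to k\Md$ and $\rho:\A\to k\Md$ are $\Fq$-linear functors,
\item $F$ and $G$ are strict polynomial functors over $k$,
\item $J$ is a finite set of integers containing $0$, and $n\ge-\min J$.
\end{itemize}
All functors may have infinite-dimensional values. We write $\pi^*F=F\circ\pi$ and $\rho^*G=G\circ\rho$, and we define a contravariant strict polynomial functor by
\begin{equation}\label{eq-Fdag}
F^\dag(v)=F\Big(\bigoplus_{i\in J}\Hom_k(\tw{i+n}v,M_i)\Big)\;,\qquad M_i=\pi\otimes_{k[\A]}\tw{i}\rho\;.
\end{equation}
There is a natural comparison map, described in section \ref{subsec-map}:
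\begin{equation}\label{eq-comp}
\Tor_j^{k[\A]}(\pi^*F,\rho^*G)\to\Tor_j^\gen(F^\dag,G^{[n]})\;.
\end{equation}
Below, $\Tor^{k\otimes_\ZZ\A}$ is computed among additive functors, while $\Tor^{k[\A]}$ is computed among all functors.

\begin{thmintro}\label{thm-main}
Let $s$ and $e$ be positive integers. Assume that $F$ and $G$ have degrees less than $q^s$, that $J$ contains all the integers $i$ with $|i|<s$, and that
\[\Tor_j^{k\otimes_\ZZ\A}(\pi,\tw{i}\rho)=0\qquad\text{for $i\in J$ and $0<j<e$.}\]
Then the map \eqref{eq-comp} is bijective for $j<e$ and surjective for $j=e$.
\end{thmintro}

The \emph{generalized comparison theorem} \cite[Thm 6.1]{DT} is the case $n=s-1$ and $J=\{1-s,\dots,s^2-s\}$, see remark \ref{rk-same}. Theorem \ref{thm-main} also allows the set $J=\{1-s,\dots,s-1\}$, for which fewer vanishing conditions are needed when $s>1$. The other two functor homology theorems announced in the introduction of \cite{DT} follow quickly. We put $D_{\pi,\rho}(v)=\Hom_k(v,\pi\otimes_{k[\A]}\rho)$, and we let $\Vect_\FF$ be the category of finite-dimensional vector spaces over a field $\FF$.

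\begin{thmintro}\label{thm-big}
Assume that $\A$, $\pi$ and $\rho$ are linear over a subfield $\FF\subset k$ whose cardinality exceeds the degrees of $F$ and $G$, and that $\Tor_j^{k\otimes_\ZZ\A}(\pi,\rho)=0$ for $0<j<e$. Then the comparison map for $J=\{0\}$ and $n=0$,
\[\Tor_j^{k[\A]}(\pi^*F,\rho^*G)\to\Tor_j^\gen(D_{\pi,\rho}^*F,G)\;,\]
is bijective for $j<e$ and surjective for $j=e$.
\end{thmintro}

\begin{thmintro}\label{thm-infinite}
If the perfect field $k$ is infinite, the forgetful functor induces an isomorphism $\Ext^*_\gen(F,G)\simeq\Ext^*_{k[\Vect_k]}(F,G)$ for all $F$ and $G$ in $\Pp_k$.
\end{thmintro}

\subsection*{Outline of the proof}
We first work over $\Vect_\Fq$, with no condition on $q$. Polynomials can be evaluated on the points of a big finite field $L$, and this maps the injectives of $\Pp_k$ into injectives of the ordinary functor category. Morphisms into either kind of injective are sums of weight spaces. The weights are selected by an equation in the first case, and by the same equation modulo $|L|-1$ in the second. The pigeonhole principle shows that the two have the same solutions. This single computation gives the comparison in degree zero, and it also shows that the Frobenius kills higher extensions. The five lemma then gives the comparison in all degrees.

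For a general $\A$ and a representable $\rho$, the Yoneda lemma brings us back to $\Vect_\Fq$. A simplicial resolution of $\rho$ finishes the proof.

\subsection*{Relations with other results}

\subsubsection*{The proof of Djament and Touz\'e}
The proof in \cite{DT} starts from the strong comparison theorem, itself deduced in \cite[\S\S2--3]{FFSS} from a weaker comparison and an analysis of base change. It removes the condition on $q$ by a two-step descent from $\FF_{q^{s^2}}$ and an argument with functors of $s^2$ variables. It then reaches $\A$ through an auxiliary comparison map, studied by adjoining infinite direct sums to $\A$. None of these steps is needed here. We do take from \cite{DT} the use of simplicial resolutions, as well as the two vanishing arguments of section \ref{sec-special}.

\subsubsection*{Frobenius and injectivity}
Proposition \ref{pr-kill} is a form of Kuhn's theorem on the injectivity of the colimit of symmetric powers along the Frobenius \cite{KI,KIII}. Kuhn's work underlies the first comparison theorems over big finite fields \cite{K98}, \cite[\S2]{FFSS}. Splitting functions on $L$-points under the action of $L^\times$ is an idea found in \cite{CS} and in Kuhn's papers. Congruences between weights are used in \cite{CPSvdK} and \cite[\S3]{FFSS}, and sums of twists appear for small fields in \cite[\S6]{FFSS}. Our contribution is to obtain both the injectivity and the degree zero comparison from one computation, valid for all $q$, and to derive the whole theorem from it.

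\subsubsection*{Results used without proof}
We use standard homological algebra and the basic facts recalled in section \ref{sec-recoll}. These include twist stability, a statement internal to $\Pp_k$ which is part of the definition of generic $\Tor$ in \cite{DT}. Theorem \ref{thm-infinite} also uses the Hochschild--Kostant--Rosenberg theorem. We use no result of \cite{DT}, and no earlier comparison between strict and ordinary $\Ext$.

\section{Recollections of functor homology}\label{sec-recoll}

\subsection{Ordinary functors}
If $\C$ is essentially small, $k[\C]\Md$ and $\Mdd k[\C]$ are the categories of covariant and contravariant functors from $\C$ to $k$-vector spaces. The tensor product $X\otimes_{k[\C]}Y$ is the coend of $X(a)\otimes_kY(a)$, and $[x\otimes y]$ is the class of $x\otimes y$ in it. Writing $D$ for the $k$-linear dual, applied objectwise to functors, we have
\begin{equation}\label{eq-dual}
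D\Tor_j(X,Y)\simeq\Ext^j(X,DY)\simeq\Ext^j(Y,DX)\;.
\end{equation}
A functor on finite-dimensional vector spaces is always extended to all vector spaces by filtered colimits.

A map of nonnegatively graded chain complexes is \emph{$e$-connected} if its cone has no homology in degrees $\le e$. Equivalently, it is bijective on $\rmH_j$ for $j<e$ and surjective on $\rmH_e$. We regard simplicial vector spaces as chain complexes in the usual way. The next lemma goes back to Dold \cite{Dold}.

\begin{lm}\label{lm-Dold}
Let $1\le e\le\infty$, and let $W$ be a simplicial $k$-vector space such that $\rmH_jW=0$ for $0<j<e$. For every endofunctor $X$ of $k\Md$, the map $X(W)\to X(\rmH_0W)$ is $e$-connected.
\end{lm}
\begin{proof}
A complex of vector spaces is homotopy equivalent to its homology. By the Dold--Kan correspondence, $W$ is therefore simplicially homotopy equivalent to $\rmH_0W\oplus W'$, with $W'_j=0$ for $j<e$. Applying $X$ preserves simplicial homotopies. Finally, $X(\rmH_0W\oplus W')\to X(\rmH_0W)$ is split surjective, and its kernel is zero in degrees less than $e$.
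\end{proof}

\subsection{Strict polynomial functors}
We denote by $\Pp_k$ and $\Pp'_k$ the categories of covariant and contravariant strict polynomial functors of bounded degree. An object is \emph{finite} if its values are finite-dimensional. We need the following facts \cite[\S\S2--3]{FS}, \cite[\S1]{FFSS}.
\begin{enumerate}
\item[(P1)] Both categories are direct sums of their homogeneous parts, and each of these is the category of modules over a finite-dimensional algebra. So every object is the filtered union of its finite subobjects. There is a tensor product $\otimes_{\Pp_k}$, which is a quotient of $\otimes_{k[\Vect_k]}$. Its derived functors satisfy \eqref{eq-dual}, and they commute with filtered colimits and with extensions of $k$.
\item[(P2)] Let $S^d_m(v)$ be the space of homogeneous polynomials of degree $d$ on $\Hom_k(k^m,v)$. The functors $S^d_m$ are injective in $\Pp'_k$, and every finite object embeds in a finite sum of them. If $E_d$ is the part of degree $d$ of $E$, then $\Hom_{\Pp'_k}(E,S^d_m)\simeq DE_d(k^m)$. The linear form $\xi$ corresponds to the morphism sending $y\in E(v)$ to the polynomial $x\mapsto\xi(E(x)y)$.
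\item[(P3)] Strict polynomial functors of several variables split according to multidegree, and there are no extensions between different multidegrees. If $X$ is such a functor and $H$ is a functor of one variable, the sum-diagonal adjunction gives
\[\Ext^*\big(X(v,\dots,v),H(v)\big)\simeq\Ext^*\big(X(v_1,\dots,v_l),H(v_1\oplus\dots\oplus v_l)\big)\;.\]
\end{enumerate}

\subsection{Frobenius twists and generic homology}\label{subsec-twist}
For $i\in\ZZ$, the vector space $\tw{i}v$ is the abelian group $v$, on which $\lambda$ acts as $\lambda^{q^{-i}}$. If a linear map has matrix $x$, its twist has matrix $x^{q^i}$. Here and below, \emph{powers of matrices are taken entrywise}. For $n\ge0$, the functor $v\mapsto\tw{n}v$ is strict polynomial of degree $q^n$, and precomposition with it gives exact functors $G\mapsto G^{[n]}$ on $\Pp_k$ and $\Pp'_k$.

Twist stability \cite[Cor 4.10]{FFSS} implies that, for finite $E\in\Pp'_k$ and $G\in\Pp_k$, the map
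\[\Tor_j^{\Pp_k}(E^{[n+1]},G^{[n+1]})\to\Tor_j^{\Pp_k}(E^{[n]},G^{[n]})\]
is bijective if $j<2q^n$. By (P1), this remains true for all $E$ and $G$. The stable value is $\Tor_j^\gen(E,G)$, and it does not depend on $q$. Dually, $\Ext^j_\gen(F,G)=\colim_n\Ext^j_{\Pp_k}(F^{[n]},G^{[n]})$.

Let $t(u)=k\otimes_\Fq u$ for an $\Fq$-vector space $u$. There are canonical isomorphisms $\tw{i}t(u)\simeq t(u)$, which are the identity on $1\otimes u$. We treat them as identifications, so that $t^*G^{[n]}=t^*G$. We will need Schwartz's lemma \cite[Prop 10.1]{FLS}, and we recall its proof because our coefficients are in $k$.

\begin{lm}\label{lm-Schwartz}
If $E\in\Pp'_k$ is finite, then $t^*E$ is finitely generated in $\Mdd k[\Vect_\Fq]$, and the functors $\Ext^j(t^*E,-)$ commute with filtered colimits.
\end{lm}
\begin{proof}
Say that $X$ has type $\mathrm{FP}_l$ if it has a projective resolution which is finitely generated in degrees $\le l$. It suffices to show that $t^*E$ has type $\mathrm{FP}_l$ for all $l$. Define $\Delta X$ by $X(u\oplus\Fq)=X(u)\oplus\Delta X(u)$. The functor $\Delta$ is exact, and it sends the projective $k[\Hom(-,w)]$ to a finite sum of copies of itself. It lowers the degree of strict polynomial functors, so some power of $\Delta$ kills $t^*E$. We are thus reduced to the following claim: if $X$ has finite-dimensional values and $\Delta X$ has type $\mathrm{FP}_l$, then so has $X$.

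For $l=0$, let $X'\subset X$ be generated by $X(0)$ and by finitely many generators of $\Delta X$. Then $X/X'$ vanishes at $0$ and is killed by $\Delta$, so it is zero. For $l>0$, take an exact sequence $0\to Y\to P\to X\to0$, with $P$ a finite sum of functors $k[\Hom(-,w)]$. By Schanuel's lemma, $\Delta Y$ has type $\mathrm{FP}_{l-1}$. By induction so has $Y$, which proves the claim.
\end{proof}

\section{Comparison over $\Vect_\Fq$}\label{sec-Fq}

\subsection{Statement and first reductions}
For $E\in\Pp'_k$ and a finite set $K\subset\NN$, we put
\[E^K(v)=E\Big(\bigoplus_{i\in K}\tw{i}v\Big)\;.\]
The sum map $\Sigma:\bigoplus_{i\in K}\tw{i}t(u)\to t(u)$ induces a morphism $E(\Sigma):t^*E\to t^*E^K$. Together with restriction along $t$, it yields for every $P\in\Pp_k$ a map
\begin{equation}\label{eq-psi}
\psi:\Tor_*^{k[\Vect_\Fq]}(t^*E,t^*P)\to\Tor_*^{\Pp_k}(E^K,P)\;.
\end{equation}
These maps are compatible with twisting, which replaces $(K,P)$ by $(K+1,P^{[1]})$.

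\begin{thm}\label{thm-Fq}
Let $E\in\Pp'_k$ and $G\in\Pp_k$ have degrees less than $q^s$. Let $J\subset\ZZ$ be a finite set containing all $i$ with $|i|<s$, and let $n\ge-\min J$. Then $\psi$ induces an isomorphism
\[\Tor_*^{k[\Vect_\Fq]}(t^*E,t^*G)\simeq\Tor_*^\gen(E^{J+n},G^{[n]})\;.\]
\end{thm}

For $s=1$, $J=\{0\}$ and $n=0$, this is the strong comparison theorem, in the form quoted in \cite{DT}.

Both sides commute with filtered colimits and with extensions of $k$. So \emph{in the rest of this section, $k$ is algebraically closed and all strict polynomial functors are finite}. We work with the duals of the maps \eqref{eq-psi}. For $H\in\Pp'_k$, these are the maps
\[\phi:\Ext^*_{\Pp'_k}(E^K,H)\to\Ext^*(t^*E,t^*H)\]
induced by $t^*$ and $E(\Sigma)$. Here and until the end of the section, $\Hom$ and $\Ext$ without subscript are computed in $\Mdd k[\Vect_\Fq]$.

\subsection{Functions on the points of a bigger field}
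We begin with the pigeonhole argument.

\begin{lm}\label{lm-digits}
Given integers $d,\delta\ge0$, there is an integer $c\ge0$ such that the following holds for all large $N$. If $l\le\delta$ and $a_1,\dots,a_l\in\ZZ/N$ satisfy
\[q^{a_1}+\dots+q^{a_l}\equiv d\pmod{q^N-1}\;,\]
then the $a_j$ have representatives in $[-c,c]$ for which $q^{a_1}+\dots+q^{a_l}=d$.
\end{lm}
\begin{proof}
Choose $h$ with $q^h\ge\max(d,\delta)+2$, and let $N\ge(\delta+1)h$. The points $0,a_1,\dots,a_l$ cut the circle $\ZZ/N$ into at most $\delta+1$ arcs, one of which has length at least $h$. Rotating the circle, we find $g\in[0,N-h]$ such that each $a_j+g$ has a representative $b_j\in[0,N-h]$. The integers $\sum q^{b_j}$ and $dq^g$ are congruent modulo $q^N-1$, and they lie between $0$ and $(q^h-2)q^{N-h}<q^N-1$. Hence they are equal, and $\sum q^{b_j-g}=d$.

It remains to bound the exponents independently of $N$. A rational number $d$ is a sum of $l$ integral powers of $q$ in only finitely many ways. This follows by induction on $l$, since the largest term lies between $d/l$ and $d$.
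\end{proof}

Fix $d$ and $m$, and put $S_n=S^{dq^n}_m$. Thus $t^*S_n(\FF_q^{\,l})$ consists of the homogeneous polynomials $g(x)$ of degree $dq^n$ in the entries of an $l\times m$ matrix $x$. The Frobenius $g(x)\mapsto g(x^q)$ is a monomorphism $\varphi:S_n^{[1]}\to S_{n+1}$ in $\Pp'_k$, so it gives a monomorphism $\varphi:t^*S_n\to t^*S_{n+1}$.

Let $L\subset k$ be the subfield with $q^N$ elements, and let $B_N(u)$ be the space of all functions $(L\otimes_\Fq u)^m\to k$. We have
\[(L\otimes_\Fq u)^m=\Hom_\Fq(w,u)\;,\qquad w=\Hom_\Fq(L,\Fq)^m\;.\]
By the Yoneda lemma, $\Hom(X,B_N)\simeq DX(w)$, so $B_N$ is injective. Let $B^d_N\subset B_N$ consist of the functions $b$ such that $b(\lambda x)=\lambda^db(x)$ for all $\lambda\in L^\times$. The order of $L^\times$ is prime to $p$, so $B_N^d$ is a direct summand of $B_N$, and it is injective too. We define
\[\ev_n:t^*S_n\to B^d_N\;,\qquad\ev_n(g)(x)=g(x^{q^{-n}})\;.\]
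Then $\ev_{n+1}\circ\varphi=\ev_n$. Moreover $\ev_n$ is a monomorphism if $dq^n<q^N$, because a polynomial of degree less than $|L|$ is determined by its values on $L$-points.

\begin{pr}\label{pr-hom}
Let $E\in\Pp'_k$ have degree at most $\delta$, and let $c$ be as in lemma \ref{lm-digits}. Let $J\subset\ZZ$ be a finite set containing $[-c,c]\cap\ZZ$, and let $n\ge-\min J$. For all large $N$, both of the following maps are bijective:
\[\Hom_{\Pp'_k}(E^{J+n},S_n)\xrightarrow{\ \phi\ }\Hom(t^*E,t^*S_n)\xrightarrow{\ \ev_n\ }\Hom(t^*E,B^d_N)\;.\]
\end{pr}
\begin{proof}
The second map is injective for large $N$, so it suffices to show that the composite is bijective. We take $N$ large enough for $J$ to inject into $\ZZ/N$.

We have a weight decomposition
\[E\Big(\bigoplus_{i\in\ZZ/N}k^m\Big)=\bigoplus_\mu E_\mu\;,\]
where $\mu=(\mu_i)_{i\in\ZZ/N}$ runs over the families of nonnegative integers of sum at most $\delta$. Multiplying the $i$-th copy of $k^m$ by $\lambda_i$ acts on $E_\mu$ by $\prod\lambda_i^{\mu_i}$. The direct summand $E(\bigoplus_{i\in J}k^m)$ is the sum of the $E_\mu$ with $\mu$ supported in $J$.

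The field embeddings $\lambda\mapsto\lambda^{q^i}$ form a $k$-basis of $\Hom_\Fq(L,k)$, which identifies $t(w)$ with $\bigoplus_{i\in\ZZ/N}k^m$. If $x\in(L\otimes_\Fq u)^m$ is viewed as a map $w\to u$, then $t(x)$ is the block matrix $(x^{q^i})_{i\in\ZZ/N}$. So a linear form $\xi\in DE_\mu$ corresponds to the morphism $t^*E\to B_N$ which sends $y$ to the function
\begin{equation}\label{eq-function}
x\mapsto\xi\big(E\big((x^{q^i})_{i}\big)\,y\big)\;.
\end{equation}
Replacing $x$ by $\lambda x$ multiplies this function by $\lambda^{\sum\mu_iq^i}$. Therefore
\[\Hom(t^*E,B^d_N)=\bigoplus DE_\mu\;,\quad\text{over the $\mu$ with }\sum_{i\in\ZZ/N}\mu_iq^i\equiv d\pmod{q^N-1}\;.\]

On the other hand, $E^{J+n}(k^m)=E(\bigoplus_{i\in J}k^m)$, and $E_\mu$ lies in the homogeneous part of degree $\sum_{i\in J}\mu_iq^{i+n}$. So (P2) gives
\[\Hom_{\Pp'_k}(E^{J+n},S_n)=\bigoplus DE_\mu\;,\quad\text{over the $\mu$ supported in $J$ with }\sum_{i\in J}\mu_iq^i=d\;.\]
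For $\xi\in DE_\mu$ in this sum, $\phi(\xi)$ sends $y$ to the polynomial $\xi(E((x^{q^{i+n}})_{i\in J})y)$, and $\ev_n$ turns this polynomial into the function \eqref{eq-function}. Thus our composite is the inclusion of the second direct sum in the first. By lemma \ref{lm-digits}, the two sums have the same terms.
\end{proof}

The same computation controls the higher extensions.

\begin{pr}\label{pr-kill}
For all $E\in\Pp'_k$ and all $j>0$, the colimit along $\varphi$ of the groups $\Ext^j(t^*E,t^*S_n)$ is zero.
\end{pr}
\begin{proof}
Since $d$ is arbitrary, it suffices to kill a class $\alpha\in\Ext^j(t^*E,t^*S_0)$. Embed $t^*S_0$ in an injective functor $B$ of the form $u\mapsto k^{\Hom(w',u)}$, for example in some $B_{N'}$. Every function on the finite vector space $\Hom(w',u)$ is polynomial. Hence $B$ is the increasing union of the images $X_\delta$ of the restriction maps $t^*R_\delta\to B$, where $R_\delta=\bigoplus_{a\le\delta}S^a_{\dim w'}$. By lemma \ref{lm-Schwartz}, we can choose $\delta$ such that $X_\delta$ contains $t^*S_0$ and $\alpha$ maps to zero in $\Ext^j(t^*E,X_\delta)$.

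Now choose $n$ and $N$ such that $\ev_n$ is a monomorphism and proposition \ref{pr-hom} applies to $R_\delta$. As $B^d_N$ is injective, $\ev_0:t^*S_0\to B^d_N$ extends to a morphism $f:X_\delta\to B^d_N$. By proposition \ref{pr-hom}, the composite $t^*R_\delta\twoheadrightarrow X_\delta\to B^d_N$ factors through $\ev_n$. Hence $f=\ev_n\circ f'$ for some $f':X_\delta\to t^*S_n$. Since $\ev_0=\ev_n\circ\varphi^n$, the restriction of $f'$ to $t^*S_0$ is $\varphi^n$. So $\varphi^n$ factors through $X_\delta$, and it kills $\alpha$.
\end{proof}

\subsection{Proof of theorem \ref{thm-Fq}}
We first allow all twists at once, and then discard those which do not contribute. Fix $E$. If $K\subset K'$, the inclusion of summands induces a split epimorphism $E^{K'}\to E^K$ compatible with the maps $E(\Sigma)$. We put
\[U^*(H)=\colim_{K\subset\NN}\Ext^*_{\Pp'_k}(E^K,H)\;,\qquad T^*(H)=\colim_nU^*(H^{[n]})\;,\]
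where the second colimit is taken along the twist. Then $T^*$ is a cohomological $\delta$-functor with $T^*(H)=T^*(H^{[1]})$, and the maps $\phi$ induce a morphism of $\delta$-functors
\[\phi_H:T^*(H)\to\Ext^*(t^*E,t^*H)\;.\]

\begin{pr}\label{pr-all}
The map $\phi_H$ is an isomorphism for all $H\in\Pp'_k$.
\end{pr}
\begin{proof}
Embed $H$ in a finite sum $I_0$ of functors $S^d_m$, and let $I_n$ be the corresponding sum of functors $S^{dq^n}_m$. Using $\varphi$, we obtain exact sequences
\[0\to H^{[n]}\to I_n\to H_n\to0\;,\]
and the twist of each sequence maps to the next one. We take the colimit over $n$ of the associated long exact sequences. This gives a commutative ladder with exact rows, whose vertical maps are $\phi_H$, $\colim\phi_{I_n}$ and $\colim\phi_{H_n}$.

The map $\colim\phi_{I_n}$ is an isomorphism. Indeed, its source is $\colim U^*(I_n)$, because $U^*(I_n^{[l]})\to T^*(I_{n+l})$ factors through $U^*(I_{n+l})$. In degree zero, we apply proposition \ref{pr-hom}. In positive degrees, the source vanishes since the $I_n$ are injective, and the target vanishes by proposition \ref{pr-kill}.

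Assume that $\phi_H$ is bijective in degrees less than $j$ for all $H$. The five lemma shows that $\phi_H$ is injective in degree $j$ for all $H$. Hence so is $\colim\phi_{H_n}$, and a second use of the five lemma shows that $\phi_H$ is surjective in degree $j$.
\end{proof}

\begin{lm}\label{lm-truncate}
Let $E$ and $H$ have degrees less than $q^s$, and let $J\subset J'$ be finite sets containing all $i$ with $|i|<s$. For $n\ge-\min J'$, the map
\[\Ext^*_{\Pp'_k}(E^{J+n},H^{[n]})\to\Ext^*_{\Pp'_k}(E^{J'+n},H^{[n]})\]
is an isomorphism.
\end{lm}
\begin{proof}
Split $E(\bigoplus_{i\in J'}v_i)$ into its parts of multidegree $\mu$, and substitute $\tw{i+n}v$ for $v_i$. The complement of $E^{J+n}$ in $E^{J'+n}$ is the sum of the parts with $\mu_i>0$ for some $i\notin J$. Suppose that such a part has a nonzero $\Ext$ with $H^{[n]}$. By (P3), comparing degrees in the $i$-th variable gives $\mu_iq^{i+n}=\nu q^n$ for an integer $0\le\nu<q^s$. Since $0<\mu_i<q^s$, this forces $q^{-s}<q^i<q^s$, which contradicts $i\notin J$.
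\end{proof}

\begin{proof}[Proof of theorem \ref{thm-Fq}]
Take $H=DG$. Writing $K=J'+n$, we see that $T^*(H)$ is the colimit, over the finite sets $J'\subset\ZZ$, of the groups $\colim_n\Ext^*_{\Pp'_k}(E^{J'+n},H^{[n]})$. By lemma \ref{lm-truncate}, this colimit is reached at $J'=J$. Thus the dual of the map in the theorem is $\phi_H$, and proposition \ref{pr-all} applies.
\end{proof}

\section{The generalized comparison theorem}

We return to an arbitrary perfect field $k\supset\Fq$, and to the notation of the introduction. The strict polynomial structure on $F^\dag$ is obtained by taking the colimit over the finite-dimensional subspaces of the $M_i$.

\subsection{Construction of the comparison map}\label{subsec-map}
Put $\sigma=\tw{-n}\rho$, so that $\rho^*G=\sigma^*(G^{[n]})$. If $v$ is finite-dimensional, a linear map $f:v\to\sigma(a)$ yields
\[\theta_f:\pi(a)\to\bigoplus_{i\in J}\Hom_k(\tw{i+n}v,M_i)\;,\qquad\theta_f(z)=\big(z'\mapsto[z\otimes(\tw{i+n}f)(z')]\big)_{i\in J}\;.\]
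For $P\in\Pp_k$, we define
\begin{equation}\label{eq-gamma}
\gamma:\pi^*F\otimes_{k[\A]}\sigma^*P\to F^\dag\otimes_{\Pp_k}P\;,\qquad[x\otimes P(f)y]\mapsto[F(\theta_f)x\otimes y]\;,
\end{equation}
where $x\in F(\pi(a))$ and $y\in P(v)$. This is well defined, because $P(\sigma(a))$ is the colimit of the $P(v)$ over the maps $f$, and $\theta_f$ is compatible with the morphisms of $\Vect_k$ and of $\A$. The map $\gamma$ is natural in $P$ and in $\rho$.

The functor $\sigma^*$ is exact. By the universal property of left derived functors \cite[Thm 2.4.7]{Weibel}, $\gamma$ extends \emph{uniquely} to a morphism of $\delta$-functors of $P$:
\begin{equation}\label{eq-gammastar}
\gamma_*:\Tor_*^{k[\A]}(\pi^*F,\sigma^*P)\to\Tor_*^{\Pp_k}(F^\dag,P)\;.
\end{equation}
We take $P=G^{[n]}$. Increasing $n$ by one twists both $F^\dag$ and $G^{[n]}$, and by uniqueness the maps $\gamma_*$ are compatible with this twist. Their stable value is the comparison map \eqref{eq-comp}.

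To describe $\gamma_*$ on chains, choose projective resolutions $Q_\bullet\to\pi^*F$ in $\Mdd k[\A]$ and $P_\bullet\to G^{[n]}$ in $\Pp_k$. Then $\gamma_*$ is induced by the following chain map, which is natural in $\rho$:
\begin{equation}\label{eq-chain}
C(\rho):=\Tot(Q_\bullet\otimes_{k[\A]}\sigma^*P_\bullet)\to\pi^*F\otimes_{k[\A]}\sigma^*P_\bullet\xrightarrow{\ \gamma\ }F^\dag\otimes_{\Pp_k}P_\bullet=:C'(\rho)\;.
\end{equation}

\begin{rk}\label{rk-same}
Take $n=s-1$ and $J=\{1-s,\dots,s^2-s\}$, so that $l=i+n$ runs from $0$ to $s^2-1$. Twisting $l$ times identifies $\Tor_*^{k\otimes_\ZZ\A}(\tw{-l}\pi,\sigma)$ with $\Tor_*^{k\otimes_\ZZ\A}(\pi,\tw{i}\rho)$. Hence our hypothesis and our functor $F^\dag$ are those of \cite[Thm 6.1]{DT}. The maps agree as well. The map of \cite[\S6.2]{DT} applies $F(\theta)$, restricts along $\sigma$, and passes from ordinary to strict $\Tor$ after twisting. Each of these operations is a morphism of $\delta$-functors when the twist of $G$ is replaced by a variable $P\in\Pp_k$, and in degree zero their composite is \eqref{eq-gamma}. So uniqueness applies.
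\end{rk}

\subsection{Proof of theorem \ref{thm-main}}
Let us call $\rho$ \emph{free} if it is a direct sum of functors $k\otimes_\Fq\A(b,-)$. We treat the free case first, and then resolve $\rho$.

\begin{pr}\label{pr-free}
Let $F$, $G$ and $J$ be as in theorem \ref{thm-main}. If $\rho$ is free, the map \eqref{eq-comp} is an isomorphism in all degrees.
\end{pr}
\begin{proof}
Both sides commute with filtered colimits in $\rho$, and $\A$ is additive. So we may assume that $\rho=t\circ h$, where $h=\A(b,-)$. Then all the twists of $\rho$ identify with $\rho$, and $M_i=\pi(b)$. Hence
\[F^\dag=E^{J+n}\;,\qquad\text{where }E(v)=F\big(\Hom_k(v,\pi(b))\big)\;.\]

For $u\in\Vect_\Fq$, let $u\otimes b\simeq b^{\oplus\dim u}$ be the object of $\A$ representing $\Hom_\Fq(u,h(-))$. The functor $h^*:k[\Vect_\Fq]\Md\to k[\A]\Md$ is exact and preserves direct sums. It sends the projective $k[\Hom(u,-)]$ to the projective $k[\A(u\otimes b,-)]$. Since $\pi$ is $\Fq$-linear, we have $\pi(u\otimes b)=\Hom_k(t(u),\pi(b))$, so $(\pi^*F)(u\otimes b)=t^*E(u)$. Applying $h^*$ to a projective resolution of $t^*P$ and using the Yoneda lemma, we obtain an isomorphism of $\delta$-functors of $P\in\Pp_k$:
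\[\Tor_*^{k[\Vect_\Fq]}(t^*E,t^*P)\simeq\Tor_*^{k[\A]}(\pi^*F,\sigma^*P)\;.\]

In degree zero, this isomorphism sends $[x\otimes y]$ to $[x\otimes P(f)y]$, where $f:t(u)\to\sigma(u\otimes b)$ comes from the unit $u\to h(u\otimes b)$. For this $f$, each component of $\theta_f$ is the identity of $\Hom_k(t(u),\pi(b))$, that is, $\theta_f$ is precomposition with $\Sigma$. So $\gamma$ sends our class to $[E(\Sigma)x\otimes y]=\psi[x\otimes y]$. By uniqueness, $\gamma_*$ identifies with $\psi$ in all degrees, and we conclude by theorem \ref{thm-Fq}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
Increasing $n$ does not change the statement. By section \ref{subsec-twist}, we may therefore assume that the target of \eqref{eq-comp} is computed by $C'(\rho)$ in degrees $\le e$, for every $\rho$. We must show that \eqref{eq-chain} is $e$-connected.

Every $\Fq$-linear functor is a quotient of a free one. So the Dold--Kan correspondence provides a simplicial resolution $\rho_\bullet\to\rho$ by free functors. We obtain a commutative square
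\[
\begin{tikzcd}
\Tot C(\rho_\bullet)\ar{r}\ar{d}&\Tot C'(\rho_\bullet)\ar{d}\\
C(\rho)\ar{r}&C'(\rho)\;.
\end{tikzcd}
\]
The top map is $e$-connected, since it is so in each simplicial degree by proposition \ref{pr-free}. The left map is a quasi-isomorphism. Indeed, each $P_l\circ\tw{-n}\rho_\bullet$ is a resolution of $P_l\circ\tw{-n}\rho$ by lemma \ref{lm-Dold}, and the terms of $Q_\bullet$ are projective.

It remains to see that the right map is $e$-connected. As $k\otimes_\Fp\Fq$ is a product of fields, $k\otimes_\Fq\A(b,-)$ is a direct summand of $k\otimes_\ZZ\A(b,-)$. Thus free functors are projective among additive functors, and $\tw{i}\rho_\bullet$ is a projective resolution of $\tw{i}\rho$. The homology of $M_{i,\bullet}=\pi\otimes_{k[\A]}\tw{i}\rho_\bullet$ is then $\Tor_*^{k\otimes_\ZZ\A}(\pi,\tw{i}\rho)$. It is $M_i$ in degree zero, and it vanishes in degrees $0<j<e$. By lemma \ref{lm-Dold}, the map
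\[F\Big(\bigoplus_{i\in J}\Hom_k(\tw{i+n}v,M_{i,\bullet})\Big)\to F^\dag(v)\]
is $e$-connected for all $v$. It stays so after tensoring with the complex of projectives $P_\bullet$, which gives the right map. Hence the bottom map is $e$-connected.
\end{proof}

\section{Special cases of the comparison theorem}\label{sec-special}

The two deductions below follow the ideas of \cite[\S7]{DT}.

\subsection{Linearity over a big subfield}
\begin{proof}[Proof of theorem \ref{thm-big}]
If $\FF$ is finite, we apply theorem \ref{thm-main} with $\Fq=\FF$, $s=1$ and $J=\{0\}$.

If $\FF$ is infinite, we take $q=p$, we choose $s$ with $p^s$ greater than the degrees of $F$ and $G$, and we let $J=\{1-s,\dots,s-1\}$. Multiplication by $\lambda\in\FF$ is a natural endomorphism of the identity of $\A$. So it acts naturally on all additive functors, and its actions on the two factors of a tensor product over $\A$ induce the same map. Applying this to a projective resolution, we see that the two actions agree on $\Tor_*^{k\otimes_\ZZ\A}(\pi,\tw{i}\rho)$. One is multiplication by $\lambda$, and the other is multiplication by $\lambda^{p^i}$. If $i\neq0$, these scalars differ for some $\lambda\in\FF$, so this $\Tor$ vanishes in all degrees, including degree zero.

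Thus the hypothesis of theorem \ref{thm-main} holds, and $M_i=0$ for $i\ne0$. It follows that $F^\dag=(D_{\pi,\rho}^*F)^{[n]}$, and that the comparison map for $J$ is the one for $\{0\}$.
\end{proof}

\subsection{Infinite perfect fields}
\begin{proof}[Proof of theorem \ref{thm-infinite}]
We apply theorem \ref{thm-big} with $\FF=k$, $\A=\Vect_k$, $\pi(v)=Dv$ and $\rho(v)=v$. Evaluation at $k$ identifies additive functors on $\Vect_k$ with modules over $k\otimes_\Fp k$. Hence $\Tor_*^{k\otimes_\ZZ\A}(\pi,\rho)$ is the Hochschild homology of $k$ over $\Fp$. The field $k$ is a filtered union of smooth $\Fp$-algebras, so by the Hochschild--Kostant--Rosenberg theorem \cite[Thm 9.4.7]{Weibel} this homology is the exterior algebra over $k$ on $\Omega^1_{k/\Fp}$. Every element of $k$ is a $p$-th power, so $\Omega^1_{k/\Fp}=0$.

Therefore $D_{\pi,\rho}=\pi$, the hypothesis holds for all $e$, and formula \eqref{eq-gamma} shows that the comparison map is the one induced by the forgetful functor. Every $E\in\Pp'_k$ is the composite of $\pi$ with an object of $\Pp_k$. We obtain
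\[\Tor_*^{k[\Vect_k]}(E,F)\simeq\Tor_*^\gen(E,F)\qquad\text{for all $E\in\Pp'_k$ and $F\in\Pp_k$.}\]
By \eqref{eq-dual}, this proves theorem \ref{thm-infinite} when $G=DE$. An arbitrary $G$ embeds in $D(DG)$, which has this form. The result follows by the five lemma induction that ends the proof of proposition \ref{pr-all}, applied to the exact sequences $0\to G\to DDG\to DDG/G\to0$.
\end{proof}

\end{document}
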